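# A short proof of the characterization of ω-limit sets for tent maps with periodic critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwell, Davies and Good proved that, for a tent map with periodic critical point, the ω-limit sets are exactly the closed internally chain transitive sets. We give a short proof from the definitions. A geometric series corrects a pseudo-orbit so that every remaining error is an exact reflection in the critical value. One fixed iterate of the map then erases all sufficiently small reflections at once. We also give a direct proof of their counterexamples for non-periodic critical points.

## 1. Statements and background

Fix $1<\lambda<2$ and put $I=[0,1]$, $c=1/2$ and $v=\lambda/2$. The tent map of slope $\lambda$ is
$$T(x)=v-\lambda|x-c|.$$
We use this formula on all of $\mathbb R$. The map is $\lambda$-Lipschitz and $T(I)\subset I$. Every orbit starting outside $I$ tends to $-\infty$, since $T(x)<0$ for $x>1$ and $T(x)=\lambda x$ for $x<0$.

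For $z\in I$, let $\omega(z)$ be the set of subsequential limits of $(T^n(z))$. A *$\delta$-chain* from $a$ to $b$ is a sequence $a=x_0,\dots,x_n=b$, with $n\ge1$, such that $|x_{i+1}-T(x_i)|<\delta$ for all $i<n$. A nonempty closed set $D\subset I$ is

- *internally chain transitive* if, for all $a,b\in D$ and $\delta>0$, there is a $\delta$-chain in $D$ from $a$ to $b$;
- *weakly incompressible* if $T(D)\subset D$ and $\overline{T(U)}\not\subset U$ for every nonempty $U\subsetneq D$ that is open in $D$.

As in the introduction of [2], weak incompressibility is a property of invariant sets; otherwise every singleton would have it. Requiring $T(D)=D$ instead of $T(D)\subset D$ makes no difference, as the proof will show.

The main theorem of Barwell, Davies and Good [2] is the following.

**Theorem A.** *Suppose that $c$ is periodic. For a nonempty closed set $D\subset I$ the following are equivalent:*

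*(i) $D$ is internally chain transitive;*

*(ii) $D$ is weakly incompressible;*

*(iii) $D=\omega(z)$ for some $z\in I$.*

They also showed that the hypothesis on $c$ cannot simply be dropped.

**Theorem B.** *For infinitely many $\lambda\in(\sqrt2,2)$, there is a closed internally chain transitive set that is not an ω-limit set.*

### Previous proofs

The difficulty in Theorem A is (i)⇒(iii). The other implications hold for all continuous maps of compact metric spaces: (iii)⇒(ii) is due to Sharkovskii (see [3, §2]), (iii)⇒(i) is in Hirsch, Smith and Zhao [8], and (i)⇔(ii) is due to Barwell, Good, Oprocha and Raines [3].

I know of three earlier routes to (i)⇒(iii).

1. **Kneading theory.** The proof in [2] uses Barwell's theorem [1] when $c\notin D$. In the main remaining case it enlarges $D$ to a sequence of auxiliary chain transitive sets and applies the shadowing theorem of Coven, Kan and Yorke [6]. It then splices itineraries and checks that the result is admissible.

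2. **Closedness of the space of ω-limit sets.** Meddaugh and Raines [9] proved (i)⇒(iii) for all interval maps with shadowing. Shadowing, supplied here by [6], makes $D$ a Hausdorff limit of ω-limit sets. That such a limit is an ω-limit set is a substantial theorem of Blokh, Bruckner, Humke and Smítal [4]. This step is not a formality: on general compact metric spaces, shadowing does not give (i)⇒(iii) [7].

3. **Limit shadowing.** By [8] and [3], it suffices to show that every sequence whose errors tend to zero is asymptotic to an orbit. Good, Oprocha and Puljiz [7] proved this for all piecewise linear maps of constant slope greater than $1$ that have shadowing. They start from a covering estimate for images of balls, proved by Chen [5]. They then refine the construction of [6], building nested sets inductively over time blocks of varying length and at shrinking scales.

Routes 2 and 3 prove theorems more general than Theorem A.

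### What is new

The contribution is the proof. We use the same elementary reduction as route 3, but replace its covering estimate and nested-set construction by an explicit formula for the required orbit (§2). The proof uses no symbolic dynamics, no shadowing theorem, no structure theory of interval maps and no case distinction on $D$. **No result from the literature is used in any proof below.**

The series in §2 is the standard one for shadowing in expanding linear systems (see, for example, [10]). The fold at $c$ is also exploited in [6] and [2]. What I believe is new is the observation that, if the series is applied as though there were no fold, the errors it leaves are exact reflections, and a single iterate of $T$ removes them simultaneously.

Section 4 proves Theorem B using the examples of [2], with two affine identities in place of kneading theory.

## 2. The reflection lemma

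**Lemma.** *Suppose that $c$ is periodic. Let $(x_n)_{n\ge0}$ be a sequence in $I$ whose errors $e_n=x_{n+1}-T(x_n)$ tend to $0$. Then there are $z\in I$ and $k\ge0$ such that $T^n(z)-x_{n+k}\to0$.*

**Proof.** Let $m$ be the least period of $c$. The points $v,T(v),\dots,T^{m-2}(v)$ differ from $c$, so $T^{m-1}$ is affine near $v$, and it sends $v$ to $c$. Since $T$ is symmetric about $c$, there is $r>0$ such that
$$T^m(v+t)=T^m(v-t)\qquad\text{for }|t|\le r. \tag{1}$$

Choose $s_n\in\{\lambda,-\lambda\}$ with $T(x_n)=v+s_n(x_n-c)$, and put
$$y_n=x_n+d_n,\qquad d_n=\frac{e_n}{s_n}+\frac{e_{n+1}}{s_ns_{n+1}}+\frac{e_{n+2}}{s_ns_{n+1}s_{n+2}}+\cdots .$$
Then $|d_n|\le\sup_{j\ge n}|e_j|/(\lambda-1)\to0$, and $s_nd_n=e_n+d_{n+1}$. Hence
$$y_{n+1}=T(x_n)+s_nd_n=v+s_n(y_n-c),\qquad\text{while}\qquad T(y_n)=v-\lambda|y_n-c|.$$
So **$y_{n+1}$ and $T(y_n)$ are either equal or mirror images about $v$.** Both lie within $\lambda|d_n|$ of $T(x_n)$, so they are at most $2\lambda|d_n|$ apart.

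Choose $N$ such that $\lambda|d_n|\le r$ for all $n\ge N$. By (1),
$$T^m(y_{n+1})=T^m(T(y_n))\qquad\text{for }n\ge N.$$
In other words, the points $z_n=T^m(y_n)$, $n\ge N$, form a true orbit: $z_{n+1}=T(z_n)$. Since $T$ is $\lambda$-Lipschitz,
$$|z_n-x_{n+m}|\le\lambda^m|d_n|+\sum_{j=0}^{m-1}\lambda^{m-1-j}|e_{n+j}|\longrightarrow0. \tag{2}$$
In particular the orbit of $z_N$ is bounded, so $z_N\in I$. Take $z=z_N$ and $k=N+m$. ∎

## 3. Proof of Theorem A

**(i)⇒(iii).** Let $a_1,a_2,\dots$ list each point of a countable dense subset of $D$ infinitely often. Join $a_j$ to $a_{j+1}$ by a $(1/j)$-chain in $D$, and concatenate these chains. The resulting sequence $(x_n)$ has errors tending to $0$. Its set of subsequential limits is closed, lies in $D$ and contains every $a_j$, so it equals $D$. The point $z$ given by the Lemma therefore has $\omega(z)=D$.

The remaining implications are standard. We include them to keep the proof self-contained.

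**(iii)⇒(i).** Let $x_n$ be a point of $D=\omega(z)$ nearest to $T^n(z)$. By compactness, $x_n-T^n(z)\to0$. So the errors of $(x_n)$ tend to $0$, and every point of $D$ is a subsequential limit of $(x_n)$.

Given $a,b\in D$ and $\delta>0$, choose $i$ and $j\ge i+2$ such that $|x_i-a|$, $|x_j-b|$ and the absolute values of all errors from time $i$ on are less than $\delta/3$. Since $\lambda<2$, the sequence $a,x_{i+1},\dots,x_{j-1},b$ is a $\delta$-chain in $D$.

**(i)⇒(ii).** The sets $D$ and $T(D)$ are closed. Letting $\delta\to0$, the first steps of $\delta$-chains show that $T(D)\subset D$, and the last steps show that $D\subset T(D)$.

Suppose that $U\subsetneq D$ is nonempty and open in $D$, with $\overline{T(U)}\subset U$. The disjoint compact sets $\overline{T(U)}$ and $D\setminus U$ are at some distance $\delta>0$. No $\delta$-chain in $D$ starting in $U$ can leave $U$, contradicting (i).

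**(ii)⇒(i).** Fix $a\in D$ and $\delta>0$. Let $U$ be the set of final points of $\delta$-chains in $D$ starting at $a$. It is open in $D$ and contains $T(a)$. Any $b\in\overline{T(U)}$ lies in $D$ and is within $\delta$ of $T(u)$ for some $u\in U$, so $b\in U$. Thus $\overline{T(U)}\subset U$, and (ii) forces $U=D$. ∎

**Remark.** The computation in §2 also yields the shadowing properties on which the earlier proofs rely. Instead of $e_n\to0$, assume that $|e_n|\le(\lambda-1)r/\lambda$ for all $n$. Then we may take $N=0$, so $T^n(y_0)=z_{n-m}$ for $n\ge m$. The inequality in (2), together with its analogue for fewer than $m$ iterates, gives
$$|T^n(y_0)-x_n|\le\frac{2\lambda^m}{\lambda-1}\,\sup_{j\ge\max(0,\,n-m)}|e_j|\qquad\text{for all }n\ge0.$$
Again $y_0\in I$, because its orbit is bounded. For periodic $c$, this one inequality contains both shadowing [6] and s-limit shadowing [7].

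## 4. Proof of Theorem B

We find a closed internally chain transitive set that accumulates on a periodic point only from the left, while orbits passing near $c$ are sent to its right.

**The slopes.** Let $\varphi=(1+\sqrt5)/2>\sqrt2$ and let $k\ge1$ be an integer. The left side of
$$\lambda^k(2-\lambda)(\lambda^2+\lambda+1)=2 \tag{3}$$
equals $2\varphi^k>2$ at $\lambda=\varphi$ and vanishes at $\lambda=2$. So (3) has a root $\lambda\in(\varphi,2)$, and different $k$ give different roots. Fix such $k$ and $\lambda$, and put
$$a=\frac1{2\lambda},\qquad q=\frac{\lambda}{\lambda^2+\lambda+1}.$$
Then $T(a)=c$ and $a<q<c$, where $a<q$ follows from $\lambda>\varphi$.

**Two identities.** On $[a,c]$ we have $T(x)=\lambda x\ge c$ and $T^2(x)=\lambda-\lambda^2x$. Moreover,
$$T^2(q)=\frac{\lambda^2+\lambda}{\lambda^2+\lambda+1}>c.$$
Hence, for small $\eta>0$,
$$T^3(x)=\lambda-\lambda^2+\lambda^3x=q+\lambda^3(x-q)\qquad\text{on }[a,q+\eta]. \tag{4}$$
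In particular $Q=\{q,T(q),T^2(q)\}$ is a cycle of period three.

Equation (3) says that $T^2(c)=\lambda^{-k}q$. For $x$ near $c$ we thus have $T^2(x)=\lambda^{-k}q+\lambda^2|x-c|$, and the next $k$ steps use the left branch of $T$. Therefore
$$T^{k+2}(x)=q+\lambda^{k+2}|x-c|\qquad\text{for $x$ near }c. \tag{5}$$

**The set.** For $j\ge0$ put $u_j=q-\lambda^{-3j}(q-a)$. Then $u_0=a$, $u_j\uparrow q$, and $T^3(u_{j+1})=u_j$ by (4). Let
$$L=\{T^n(u_j):n,j\ge0\}.$$
This is a single two-sided orbit through $c$. It tends to $Q$ in backward time and, by (5), lands on $Q$ in forward time. So $L$ is closed.

It is also internally chain transitive. From any point of $L$, follow $T$ to $T^2(q)$. Then jump to $u_j$ instead of $q$, with $j$ large, and follow $T$ to the desired point.

Since $u_j<q$, while $T(u_j)\to T(q)\ne q$ and $T^2(u_j)\to T^2(q)\ne q$, we may shrink $\eta$ so that
$$L\cap(q,q+\eta]=\varnothing. \tag{6}$$

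**It is not an ω-limit set.** Suppose that $L=\omega(z)$. The orbit of $z$ never hits $q$, because $L$ is infinite. It accumulates at $c$, so by (5) it enters $(q,q+\eta]$ infinitely often. After each such visit, (4) carries it into the compact interval $J=[q+\lambda^{-3}\eta,\,q+\eta]$. Hence $\omega(z)$ meets $J$, contradicting (6). ∎
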